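\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vN}{\operatorname{vN}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Beyond finite free Fisher information]{H\"older Continuity for Noncommutative Polynomials beyond Finite Free Fisher Information, and the Threshold for Finite Free Entropy}
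\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free Fisher information and entropy, noncommutative polynomials, H\"older continuity, logarithmic energy, free cumulants}
\subjclass[2020]{46L54}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrary tuple of selfadjoint noncommutative random variables, and let $\Phi_X(t)$ be the free Fisher information of its semicircular perturbation of variance $t$. We bound the modulus of continuity of the cumulative distribution function of any selfadjoint polynomial in $X$ in terms of $\Phi_X$. If $\Phi_X(t)=O(t^{-\alpha})$ with $0\leq\alpha<1$, this gives the optimal H\"older exponent $\frac{2(1-\alpha)}{(3-\alpha)d}$ in degree $d$. If $X$ has finite non-microstates free entropy, it gives a square Dini condition.

We further determine the critical growth of $\Phi_X$ for finiteness of the free entropy of polynomial evaluations. The condition $t\Phi_X(t)=O(\log^{-\kappa}(1/t))$ is sufficient for $\kappa>2$ and is not sufficient for $\kappa<2$. In particular, a cubic polynomial in six variables of finite non-microstates free entropy can have free entropy $-\infty$. This disproves the non-microstates form of a conjecture of Charlesworth and Shlyakhtenko.
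\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a tuple of selfadjoint operators in a tracial $W^\ast$-probability space $(\M,\tau)$. Its joint distribution is not a measure, but each selfadjoint polynomial $P\in\C\langle x_1,\dots,x_n\rangle$ produces one, namely the \emph{analytic distribution} $\mu_Y$ of $Y=P(X)$. One can therefore test the regularity of $X$ on the \emph{cumulative distribution functions} $\F_Y(x):=\mu_Y((-\infty,x])$. We measure their continuity by
$$\omega_Y(\epsilon):=\sup_{x\in\R}\mu_Y([x-\epsilon,x+\epsilon]).$$

The natural hypotheses come from Voiculescu's \emph{free Fisher information} $\Phi^\ast$ and \emph{non-microstates free entropy} $\chi^\ast$ \cite{Voi98}. Absence of atoms in $\mu_Y$ was proved for free non-atomic variables in \cite{SS15}, and for tuples of maximal free entropy dimension in \cite{CS16,MSW17}. Quantitative results have needed stronger assumptions. Polynomial decay of $\mu_Y$ near each point was obtained in \cite{CS16} from a dual system, and H\"older continuity for certain linear pencils in \cite{MSY18} from $\Phi^\ast(X)<\infty$. Banna and Mai \cite[Theorem 1.1]{BM20} showed that $\F_Y$ is H\"older continuous with exponent $\frac{2}{3(2^d-1)}$ if $\Phi^\ast(X)<\infty$ and $P$ has degree $d$. For Lipschitz conjugate variables they obtained the exponent $\frac1{2^d-1}$.

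Our first main result makes no assumption on $X$. Let $S=(S_1,\dots,S_n)$ be a standard free semicircular family, free from $\M$, and put
$$X^t:=X+\sqrt t\,S,\qquad \Phi_X(t):=\Phi^\ast(X^t)\leq n/t .$$

\begin{theorem}\label{thm:main}
Let $X$ be any $n$-tuple of selfadjoint operators in $(\M,\tau)$. Let $P$ be a selfadjoint polynomial of degree $d\geq1$, and let $a_P$ be the largest modulus of its coefficients of degree $d$. Put $Y:=P(X)$ and $N:=1+n+\dots+n^{d-1}$. Then, for all $\epsilon,t>0$,
$$\omega_Y(\epsilon)\leq\max\Big\{\big(12nN^4\,t\Phi_X(t)\big)^{1/2},\ \big(144N^5\,\Phi_X(t)\big)^{1/3}\Big(\frac{\epsilon}{a_P}\Big)^{\frac2{3d}}\Big\}.$$
\end{theorem}

A suitable choice of $t$ gives sharp statements on the whole scale from finite Fisher information to finite entropy. The same proof also covers Lipschitz conjugate variables.

\begin{theorem}\label{thm:Hoelder}
In the situation of Theorem \ref{thm:main}, the following hold.
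\begin{enumerate}
\item If $\Phi_X(t)=O(t^{-\alpha})$ as $t\searrow0$ for some $\alpha\in[0,1)$, then $\F_Y$ is H\"older continuous with exponent $\frac{2(1-\alpha)}{(3-\alpha)d}$. In particular, $\Phi^\ast(X)<\infty$ gives the exponent $\frac2{3d}$.
\item If $X$ has Lipschitz conjugate variables, then $\F_Y$ is H\"older continuous with exponent $\frac1d$.
\item If $\chi^\ast(X)>-\infty$, then $\int_0^1\omega_Y(\epsilon)^2\,\frac{d\epsilon}\epsilon<\infty$.
\end{enumerate}
The exponents in (i) and (ii) are optimal for all $\alpha$ and $d$, and the power $2$ in (iii) cannot be lowered.
\end{theorem}

Banna and Mai deduced from their theorem that $\Phi^\ast(X)<\infty$ implies $\chi^\ast(P(X))>-\infty$ for non-constant selfadjoint $P$. This was a partial answer to the conjecture that $\chi^\ast(X)>-\infty$ already suffices; see \cite[Section 2.4]{CS16} and the discussion after \cite[Theorem 1.2]{BM20}. Finiteness of $\chi^\ast(X)$ means that $\int_0^1\Phi_X(t)\,dt<\infty$. So the conjecture predicts that $t\Phi_X(t)=O(\log^{-\kappa}(1/t))$ is sufficient for every $\kappa>1$. By our second main result, the critical value is $\kappa=2$.

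\begin{theorem}\label{thm:entropy}
\leavevmode
\begin{enumerate}
\item If $\int_0^1(t\Phi_X(t))^{1/2}\,\frac{dt}t<\infty$, then $\chi^\ast(P(X))>-\infty$ for every non-constant selfadjoint polynomial $P$.
\item Let $P=x_1x_2x_1+x_3x_4x_3+\ii[x_5,x_6]$. There is a tuple $X=(X_1,\dots,X_6)$ of selfadjoint operators in a tracial $W^\ast$-probability space such that $\chi^\ast(P(X))=-\infty$ and
\begin{equation}\label{eq:growth}
t\Phi_X(t)=O\bigg(\frac{(\log\log(1/t))^{28}}{\log^2(1/t)}\bigg)\qquad\text{as }t\searrow0 .
\end{equation}
In particular, $\chi^\ast(X)>-\infty$, and the power $\frac12$ in (i) cannot be replaced by any larger one.
\end{enumerate}
\end{theorem}

We do not decide the borderline case $\kappa=2$. Nor does (ii) address the variant of the conjecture in \cite[Section 3]{CS16}, which assumes finiteness of the microstates free entropy $\chi$. One has $\chi\leq\chi^\ast$ by \cite{BCG03}. Counterexamples to equality appear in the recent preprints \cite{OAI26,Jek26}, on which we do not rely.

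The paper is organized as follows. Section \ref{sec:prelim} collects the facts that we use. Theorems \ref{thm:main}, \ref{thm:Hoelder} and \ref{thm:entropy}(i) are proved in Section \ref{sec:Hoelder}. In Section \ref{sec:hidden}, we construct linear relations that hold up to errors of small rank but are not detected by free Fisher information. In Section \ref{sec:example}, we insert them at many scales into a single tuple and prove Theorem \ref{thm:entropy}(ii).

\section{Some facts on conjugate variables and free cumulants}\label{sec:prelim}

\subsection{Conjugate systems}
Let $\partial_i$ be the noncommutative derivatives, determined by $\partial_ix_j=\delta_{ij}1\otimes1$. A \emph{conjugate system} for $X$ consists of $\xi_i\in L^2(\vN(X))$ with $\tau(\xi_if(X))=(\tau\otimes\tau)((\partial_if)(X))$ for all polynomials $f$. If it exists, then $\Phi^\ast(X)=\sum_i\|\xi_i\|_2^2$, and $X$ satisfies no algebraic relation \cite{MSW17}. For polynomials $f,g$ in $X$ we then put $B_i(g,f):=\tau\big(g\,(\id\otimes\tau)(\partial_if)\big)$. The Leibniz rule and Dabrowski's inequalities \cite{Dab10} give
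\begin{gather}
B_i(g,X_jf)-B_i(gX_j,f)=\delta_{ij}\tau(g)\tau(f),\label{eq:dual}\\
|B_i(g,f)|\leq\|\xi_i\|_2\min\{\|g\|\|f\|_2,\,2\|g\|_2\|f\|\}.\label{eq:Dab}
\end{gather}
By Kaplansky's density theorem, $B_i$ extends to $\vN(X)$ with the same properties.

The $\xi_i$ are \emph{Lipschitz conjugate variables} if each $\xi_i$ lies in the domain of the closure $\overline\partial_i$ and $\overline\partial_i\xi_i$ is bounded. In that case $|B_i(g,f)|\leq C\|g\|_2\|f\|_2$; see \cite{Dab14} and \cite[Section 2.4]{BM20}.

\subsection{Semicircular perturbations and free entropy}
Let $E_t$ be the conditional expectation onto $\vN(X^t)$. For $U,V\in\M$ and a polynomial $f$, semicircular integration by parts reads
\begin{equation}\label{eq:ibp}
\tau\big(VS_iU\,f(X^t)\big)=\sqrt t\,(\tau\otimes\tau)\big(U\cdot(\partial_if)(X^t)\cdot V\big).
\end{equation}
Put $\hat S_i:=E_t(S_i)$. Then $t^{-1/2}\hat S$ is the conjugate system of $X^t$, so that by \cite{Voi98,Voi99}
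\begin{equation}\label{eq:rot}
t\Phi_X(t)=\sum_i\|\hat S_i\|_2^2,\qquad \sum_i[X^t_i,\hat S_i]=0 .
\end{equation}
We also recall from \cite{Voi98} that $\Phi_X(t)\leq\Phi^\ast(X)$, and that $\chi^\ast(X)$ equals $\frac12\int_0^\infty(\frac n{1+t}-\Phi_X(t))\,dt$ up to an additive constant. For a single variable $Y$ with density $\rho$, the quantity $\Phi^\ast(Y)$ is a constant multiple of $\int\rho^3$. For every $Y$, we have $\chi^\ast(Y)>-\infty$ if and only if the \emph{logarithmic energy} $\iint\log\frac1{|x-y|}\,d\mu_Y(x)\,d\mu_Y(y)$ is finite.

\subsection{Cumulants and conjugate variables over a subalgebra}
We write $\kappa$ and $\kappa^{\cB}$ for scalar and $\cB$-valued free cumulants \cite{NS06,Spe98}. The \emph{product formula} expresses a cumulant whose arguments are products as a sum over the non-crossing partitions of the factors that connect all arguments. If $\cB'\supseteq\cB$ is free from $y_1,\dots,y_m$ with amalgamation over $\cB$, then by \cite{NSS02}
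\begin{equation}\label{eq:NSS}
\kappa^{\cB'}(y_1b_1,\dots,y_{m-1}b_{m-1},y_m)=\kappa^{\cB}(y_1E_\cB(b_1),\dots,y_{m-1}E_\cB(b_{m-1}),y_m)
\end{equation}
for all $b_l\in\cB'$.

Let $p\in\cB$ be a projection (by default $p=1$) and let $z=pzp$ be selfadjoint. Let $\partial_z$ be the derivation on formal polynomials that vanishes on $\cB$ and has $\partial_zz=p\otimes p$. We call $\xi\in\vN(\cB,z)$ \emph{conjugate to $z$ over $\cB$} if $\tau(\xi f)=(\tau\otimes\tau)(\partial_zf)$ for all polynomials $f$ in $z$ and $\cB$. Equivalently, all $\kappa^\cB(\xi,b_1z,\dots,b_mz)$ vanish except for $\kappa^\cB(\xi,bz)=\tau(pb)p$. By \eqref{eq:NSS}, such a $\xi$ remains conjugate to $z$ over any $\cB'\supseteq\cB$ that is free from $z$ over $\cB$.

Suppose in addition that each $X_i^t$ is a power series in $z$ with coefficients in $\cB$, absolutely convergent at a radius larger than $\|z\|$. Suppose also that $\partial_zX_i^t=\sum_lU_{il}\otimes V_{il}$ with $U_{il},V_{il}\in\M$. Then the chain rule and \eqref{eq:ibp} give
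\begin{equation}\label{eq:chain}
\sum_{i,l}E_t(V_{il}S_iU_{il})=\sqrt t\,E_t(\xi).
\end{equation}

\section{H\"older continuity without finite free Fisher information}\label{sec:Hoelder}

We begin with the optimality assertions of Theorem \ref{thm:Hoelder}, for which one variable suffices.

\begin{example}\label{ex:optimal}
As in \cite[Example 3.1]{BM20}, let $X$ have density $\rho(x)=\beta x^{\beta-1}$ on $(0,1]$, where $0<\beta<1$. Then $\F_{X^d}(\epsilon)=\epsilon^{\beta/d}$. For $\beta>\frac23$ we have $\Phi^\ast(X)<\infty$, which settles $\alpha=0$.

Let $\beta<\frac23$, and let $\rho_t$ be the density of $X^t$. By \cite{Bia97}, the boundary values $w(x)$ of the subordination function satisfy $|w(x)-w(x')|\geq|x-x'|/2$. Moreover $\rho_t(x)=\Im w(x)/(\pi t)$, and where this is positive it equals the Poisson integral of $\rho$ at $w(x)$. That integral is at most $C|w(x)|^{\beta-1}$. Hence $\rho_t\leq Ct^{-(1-\beta)/(2-\beta)}$, and the set $\{\rho_t>\lambda\}$ has measure at most $C\lambda^{-1/(1-\beta)}$. It follows that $\int\rho_t^3\leq Ct^{-\alpha}$ with $\alpha=\frac{2-3\beta}{2-\beta}$, that is, $\beta=\frac{2(1-\alpha)}{3-\alpha}$. This settles $0<\alpha<1$.

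For (ii), take the $d$-th power of a semicircular element. For (iii), let $0<q<2$ and $\F_X(x)=(\log(e/x))^{-1/q}$ on $(0,1]$. A dyadic decomposition bounds the logarithmic energy by $C\sum_{k,l\geq1}(kl)^{-1-1/q}\min\{k,l\}<\infty$, whereas $\int_0^1\omega_X(\epsilon)^q\,\frac{d\epsilon}\epsilon=\infty$.
\end{example}

\subsection{Ingredients for the proof of Theorem \ref{thm:main}}
As in \cite{CS16,MSW17,BM20}, we lower the degree of $P$ one step at a time. Since $X$ need not have conjugate variables, we borrow them from $X^t$. This idea goes back to \cite{CS05}. Here we need the error to be linear in $t\Phi_X(t)$.

\begin{lemma}\label{lem:dual}
Fix $t>0$ and write $\Phi:=\Phi_X(t)$. There are bilinear forms $D_i$ on $\M$ such that
$$|D_i(v,u)|\leq\Phi^{1/2}\min\{\|v\|\|u\|_2,\,2\|v\|_2\|u\|\}$$
and such that $R_{ij}(v,u):=D_i(v,X_ju)-D_i(vX_j,u)-\delta_{ij}\tau(v)\tau(u)$ satisfies
$$|R_{ij}(v,u)|\leq3t\Phi\,\|v\|\|u\|.$$
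\end{lemma}

\begin{proof}
Let $B_i$ be the forms associated with $X^t$ and put $D_i(v,u):=B_i(E_tv,E_tu)$. The first bound follows from \eqref{eq:Dab}. By \eqref{eq:ibp}, we have $\tau(S_juf)=\sqrt t\,B_j(E_tu,f)$ for polynomials $f$ in $X^t$. Hence $\|E_t(S_ju)\|_2\leq\sqrt{t\Phi}\,\|u\|$. Taking adjoints gives $\|E_t(vS_j)\|_2\leq\sqrt{t\Phi}\,\|v\|$. Inserting $X_j=X_j^t-\sqrt tS_j$ and using \eqref{eq:dual}, we find
$$R_{ij}(v,u)=\sqrt t\,B_i(E_t(vS_j),E_tu)-\sqrt t\,B_i(E_tv,E_t(S_ju)).$$
Now \eqref{eq:Dab} gives the second bound.
\end{proof}

The error is controlled by operator norms, while the main term will be an $L^2$-norm. The next lemma makes the two comparable. It adapts Forster's radial isotropic position \cite{For02} to operators.

\begin{lemma}\label{lem:flat}
Let $\cV\subseteq\M$ be spanned by $b_1=1,b_2,\dots,b_N$, and let $p\in\M$ be a non-zero projection. There is a positive $u\in p\M p$ with $\|u\|=1$ such that
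$$\|bu\|_2^2\geq\frac{\tau(p)}N\,\|bu\|^2\qquad\text{for all }b\in\cV.$$
\end{lemma}

\begin{proof}
For $\theta>0$, consider the positive map $\Psi(H):=\sum_{k,l}H_{kl}\,pb_k^\ast b_lp+\theta\Tr(H)p$ from $M_N(\C)$ to $p\M p$. Since $\Psi(G)\geq\theta\Tr(G)p$ for $G\geq0$, the function $\tau(\log\Psi(G))$, computed in $p\M p$, attains its minimum on $\{G>0:\det G=1\}$. At a minimizer, $h:=\Psi(G)^{-1}$ satisfies the Lagrange condition
$$\tau(h\Psi(H))=\frac{\tau(p)}N\Tr(G^{-1}H).$$
For $H\geq0$ we have $H\leq\Tr(G^{-1}H)G$. Therefore $\|h^{1/2}\Psi(H)h^{1/2}\|\leq\frac N{\tau(p)}\tau(h\Psi(H))$.

This inequality is homogeneous in $h$, so we may rescale to $\|h\|=1$. For $b=\sum_l z_lb_l$ and $H=(\bar z_kz_l)$, it yields
$$\|bhb^\ast\|\leq\frac N{\tau(p)}\big(\tau(bhb^\ast)+\theta|z|^2\big).$$
A weak limit point $h_0$ of these operators as $\theta\searrow0$ satisfies the same inequality with $\theta=0$. The case $b=1$ shows that $\tau(h_0)\geq\tau(p)/N$. Take $u:=(h_0/\|h_0\|)^{1/2}$.
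\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $p$ be the spectral projection of $Y$ for $[x-\epsilon,x+\epsilon]$, and put $m:=\tau(p)$. We may assume that $m^2>12nN^4t\Phi$. Let $\cV$ consist of the evaluations at $X$ of all polynomials of degree less than $d$. Take $u$ from Lemma \ref{lem:flat} and put $\mu:=m/N$. We suppress evaluation at $X$ from the notation. We claim that for every polynomial $Q$ of degree at most $d$ there is a unital linear functional $\phi$ such that
\begin{equation}\label{eq:step}
\|(\phi\otimes\id)(\partial_kQ)\,u\|\leq12N^{5/2}\Phi^{1/2}m^{-3/2}\,\|Qu\|\qquad(k=1,\dots,n).
\end{equation}

Since $\tau(u^2)\geq\mu$, the spectral projection $p'$ of $u^2$ for $[\frac1{2N},1]$ has trace at least $\frac m{2N}$. It satisfies $\|Qp'\|\leq\sqrt{2N}\|Qu\|$. Following \cite{CS16}, write $Q=W|Q|$ with $W$ unitary and put $q:=Wp'W^\ast$, so that $\|qQ\|=\|Qp'\|$. Apply Lemma \ref{lem:flat} to $q$ and take adjoints. We obtain a positive $v$ of norm one with
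$$\|vQ\|\leq\sqrt{2N}\|Qu\|,\qquad \|va\|_2^2\geq\mu'\|va\|^2\quad(a\in\cV),\qquad \mu':=\frac m{2N^2}.$$

Take Schmidt decompositions in $L^2$,
$$\Theta_j:=v\cdot\partial_jQ\cdot u=\sum_{l\leq N}\sigma_{jl}\,a_{jl}\otimes b_{jl},\qquad a_{jl}\in v\cV,\quad b_{jl}\in\cV u .$$
Then $\|a_{jl}\|^2\leq1/\mu'$ and $\|b_{jl}\|^2\leq1/\mu$. Let $\sigma=\sigma_{i1}$ be the largest of all the $\sigma_{jl}$, and write $a:=a_{i1}$, $b:=b_{i1}$. Telescoping each monomial of $Q$ gives
\begin{equation}\label{eq:tele}
D_i(a^\ast v,Qub^\ast)-D_i(a^\ast vQ,ub^\ast)=\sigma+\sum_{j,l}\sigma_{jl}R_{ij}(a^\ast a_{jl},b_{jl}b^\ast).
\end{equation}
The last sum has modulus at most $3nNt\Phi\sigma/(\mu\mu')\leq\sigma/2$. The left-hand side has modulus at most
$$\Phi^{1/2}\big(\|a\|\|Qu\|+2\|vQ\|\|b\|\big)\leq3\sqrt2\,N(\Phi/m)^{1/2}\|Qu\|.$$
Thus $\sigma\leq6\sqrt2N(\Phi/m)^{1/2}\|Qu\|$.

Let $\phi(f):=\tau(v^2f(X))/\tau(v^2)$ and $Q':=(\phi\otimes\id)(\partial_kQ)$. Then $Q'u=\|v\|_2^{-2}\sum_l\sigma_{kl}\tau(va_{kl})b_{kl}$. Hence $\|Q'u\|_2\leq\sigma/\|v\|_2\leq\sigma/\sqrt{\mu'}$, and so $\|Q'u\|\leq\sigma/\sqrt{\mu\mu'}$. This proves \eqref{eq:step}.

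If $Q$ has degree $e\geq1$, then $Q'$ has degree at most $e-1$. Moreover, a word $w$ of length $e-1$ has the same coefficient in $Q'$ as $x_kw$ has in $Q$. We start from $Q=P-x$ and apply \eqref{eq:step} along a leading monomial, with the same $u$ throughout. After $d$ steps we get $a_P\leq(12N^{5/2}\Phi^{1/2}m^{-3/2})^d\epsilon$, which is the assertion.\qed

\subsection{Proofs of Theorems \ref{thm:Hoelder} and \ref{thm:entropy}(i)}
Write $m:=\omega_Y(a_Pr^d)$.

In Theorem \ref{thm:Hoelder}(i), the bound $\Phi_X(t)\leq Ct^{-\alpha}$ holds for all $t>0$, because $\Phi_X(t)\leq n/t$. For $t=r^2/m$, either alternative in Theorem \ref{thm:main} gives $m^2\leq Ct\Phi_X(t)\leq C'(r^2/m)^{1-\alpha}$. So $m^{3-\alpha}\leq C'r^{2(1-\alpha)}$.

For (ii), run the preceding proof with $t=0$ and $R_{ij}=0$. The left-hand side of \eqref{eq:tele} is now at most $C(\|Qu\|+\|vQ\|)$. Hence \eqref{eq:step} holds with the factor $C/m$, and $m\leq Cr$.

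Finally, $t=r$ in Theorem \ref{thm:main} gives
$$\omega_Y(a_Pr^d)\leq r+C\big(r\Phi_X(r)\big)^{1/2},$$
since $m>r$ and $m^3\leq Cr^2\Phi_X(r)$ imply $m^2\leq Cr\Phi_X(r)$. Squaring and integrating proves (iii). The logarithmic energy of $\mu_Y$ is at most $\int_0^1\omega_Y(\epsilon)\frac{d\epsilon}\epsilon$, so Theorem \ref{thm:entropy}(i) follows as well.\qed

\section{Relations that free Fisher information does not detect}\label{sec:hidden}

The \emph{rank} of an operator is the trace of its support projection. A \emph{semicircular $r\times r$ matrix} is a sum $G=\sum_lb_l\otimes G_l$, where $(b_l)$ is a $\Tr$-orthonormal basis of the Hermitian matrices and $(G_l)$ is a standard free semicircular family. The goal of this section is the following result.

\begin{proposition}\label{prop:hidden}
Let $j$ be sufficiently large, let $K$ be odd with $24j\leq K\leq2^j$, and put $r:=6j$ and $\Lambda:=e^{3j^4}$. There are tracial von Neumann algebras $\cN\subseteq\cC$, selfadjoint elements $w_1,\dots,w_K\in\cC$ and $s\in M_r(\cC)$, and $a\in M_{r\times K}(\cN)$, with $\|w_y\|\leq3$, $\|s\|\leq\Lambda$ and $\|a\|\leq1$, such that the following hold for $y=1,\dots,K$.
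\begin{enumerate}
\item The operator $w_y+(a^\ast sa)_{yy}$ has rank at most $6\cdot2^{-j}$.
\item Let $G$ be a semicircular $r\times r$ matrix with entries free from $\cC$. Then $w_y$ has a conjugate variable of norm at most $5$ over the algebra generated by $\cN$, the $w_{y'}$ with $y'\neq y$, and the entries of $s+\Lambda G$.
\end{enumerate}
\end{proposition}

So the $r^2$ entries of $s$ determine exponentially many variables $w_y$ up to small rank. Yet these variables are regular once $s$ is blurred by enough noise.

\subsection{Perturbations of semicircular families}
Take creation operators $\ell$ on a full Fock space for finitely many orthonormal vectors. For each of them, declare as \emph{letters} either the semicircular element $\ell+\ell^\ast$, or the two operators $\ell$ and $\ell^\ast$. For a power series $F=\sum_vF_v\,v$, put $\|F\|_\rho:=\sum_v|F_v|\rho^{|v|}$. We fix $\rho:=10^4$.

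The next lemma is a multivariable relative of the superconvergence theorem \cite{BV95}. The relation between conjugate variables and the $R$-transform behind its proof appears at a formal level in \cite{GG95}.

\begin{lemma}\label{lem:perturb}
Let $(g_i)$ be distinct semicircular letters, and let $F_i$ be power series in the letters with $\sum_i\|F_i\|_\rho\leq\frac12$. Suppose that a selfadjoint tuple $V=(V_i)$ in a tracial $W^\ast$-probability space has the same moments as $(g_i+F_i)$ in the vacuum state. Then $\|V_i\|\leq3$, and $V$ has a conjugate system with $\|\xi_i\|\leq5$.
\end{lemma}

\begin{proof}
The norm bound follows from the moments. For a word $v=v_1\cdots v_m$ with $m\geq0$, put $\kappa(i,v):=\kappa(V_i,V_{v_1},\dots,V_{v_m})$ and $k(i,v):=\kappa(i,v)-\delta_{v,i}$. We first show that
\begin{equation}\label{eq:smallcum}
\sum_{i,v}|k(i,v)|\,12^{|v|}\leq1 .
\end{equation}
Expand multilinearly. The terms without any $F_i$ give $\delta_{v,i}$. In each other term, $q\geq1$ arguments are monomials of the $F_i$, of total degree $\Delta$ say, and the remaining arguments are bare letters $g_i$. Constant monomials contribute only to first cumulants.

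By the product formula, the cumulant counts non-crossing pairings that connect all arguments. So each bare letter is paired with a letter of a monomial, which determines its index. Hence there are at most $\Delta$ bare letters, and $|v|\leq2\Delta$. For a given sequence of monomials, there are at most $4^\Delta$ ways to place the bare letters and at most $4^\Delta$ pairings. As $16\cdot144\leq\rho$, the sum in \eqref{eq:smallcum} is at most $\sum_{q\geq1}2^{-q}=1$.

Let $\mathcal A$ be the Banach algebra of power series in variables $x_i$ with norm $\|\cdot\|_4$, and write $\tau(f):=\tau(f(V))$. The maps $T_i:=(\id\otimes\tau)\partial_i$ and $T_i':=(\tau\otimes\id)\partial_i$ are contractions on $\mathcal A$, since $\sum_{l<m}3^l4^{m-1-l}\leq4^m$. Given $\xi_i\in\mathcal A$ with $\|\xi_i\|_4\leq5$, put $L_ig:=g\xi_i-T_ig$, so that $\|L_i\|\leq6$. By \eqref{eq:smallcum} and $m6^{m-1}\leq12^m/6$, the map
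$$\xi\longmapsto\Big(x_i-\sum_vk(i,v)L_{v_1}\cdots L_{v_m}1\Big)_i$$
is a strict contraction of this ball. Its fixed point satisfies
\begin{equation}\label{eq:fixed}
x_i=\sum_v\kappa(i,v)L_{v_1}\cdots L_{v_m}1 .
\end{equation}

Consider the bounded functionals $\phi_i(f):=\tau(\xi_if)-(\tau\otimes\tau)(\partial_if)$. The Leibniz rule gives $\tau(fL_ig)=\tau((T_i'f)g)+\phi_i(fg)$. The moment-cumulant formula says that $\tau(fx_i)=\sum_v\kappa(i,v)\tau(T'_{v_m}\cdots T'_{v_1}f)$. Pairing \eqref{eq:fixed} with $f$ therefore leaves
$$0=\phi_i(f)+\sum_vk(i,v)\sum_{l=1}^m\phi_{v_l}\big((T'_{v_{l-1}}\cdots T'_{v_1}f)(L_{v_{l+1}}\cdots L_{v_m}1)\big).$$
Thus $\max_i\|\phi_i\|\leq\frac16\max_i\|\phi_i\|$. All $\phi_i$ vanish, and $(\xi_i(V))$ is the conjugate system.
\end{proof}

\subsection{Cumulants over a free subgroup}
Let $I:=\Z_K^j$ and $\cE:=I\times I$. Let $\Omega\cong\Z_2^{jK}$ have generators $\varepsilon_{i,c}$, where $1\leq i\leq j$ and $c\in\Z_K$. For $\alpha\in I$, put $\varepsilon(\alpha):=\prod_i\varepsilon_{i,\alpha_i}$. Let $\mathsf G$ be the free product of groups $G^\iota_\alpha$, with $\iota\in\{0,1,2\}$ and $\alpha\in I$, where $G^0_\alpha\cong\Omega$ and $G^1_\alpha\cong G^2_\alpha\cong\Omega\times\Z$. For $e=(\alpha,\beta)\in\cE$, define
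$$\eta^0_e:=\varepsilon(\beta)\in G^0_\alpha,\qquad \eta^1_e:=(\varepsilon(\alpha),1)\in G^1_\beta,\qquad \eta^2_e:=(\varepsilon(\alpha),1)\in G^2_{\alpha+\beta},$$
where $1$ generates $\Z$. Put $u^\iota_e:=\eta^0_e\eta^\iota_e$ for $\iota=1,2$. Let $F$ be the subgroup generated by these elements, with word length $|\cdot|$. The translations of $\cE$ act on $\mathsf G$ by automorphisms that permute the standard generators and shift the index of $\eta^\iota_e$.

\begin{lemma}\label{lem:group}
The $u^\iota_e$ form a free basis of $F$. Let $h_1,\dots,h_m$ be non-trivial elements of free factors of $\mathsf G$, and let $g_1,\dots,g_m\in F$. Then
$$k(h_1g_1,\dots,h_mg_m):=\tau\big(\kappa^{L(F)}(h_1g_1,\dots,h_mg_m)\big)$$
has modulus at most $16^m$, and it vanishes unless $\sum_i|g_i|\leq38m$.
\end{lemma}

\begin{proof}
\emph{Step 1: a subtree.} We use an immersed graph, as in \cite{Sta83}. The Bass--Serre tree of $\mathsf G$ has as vertices the elements $g$ and the cosets $gG^\iota_\alpha$, with $g$ joined to $gG_\alpha^\iota$. Let $\mathcal Y$ be the finite graph whose vertices are a base point $\ast$, the elements of $\cE$, and the free factors. Join $\ast$ to every factor by an edge labelled by the identity. Join $e$ to the three factors containing $\eta^0_e,\eta^1_e,\eta^2_e$, by edges with the labels $(\eta^\iota_e)^{-1}$. A passage through a factor, along edges with labels $l$ and $l'$, is read as $l^{-1}l'$.

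The labels at each factor are distinct, so the universal cover of $\mathcal Y$ embeds as a subtree $\T$ of the Bass--Serre tree. The edges at $\ast$ and the edges labelled $(\eta_e^0)^{-1}$ form a spanning tree of $\mathcal Y$, and the corresponding loops read $u^\iota_e$. Hence these elements form a free basis, $F$ acts freely on $\T$ with quotient $\mathcal Y$, and $|g|\leq\operatorname{dist}(1,g)$ for $g\in F$.

\emph{Step 2: $\T\cap g\T$ has diameter at most $6$ for $g\notin F$.} Take a geodesic in $\T\cap g\T$. Project both it and its translate by $g^{-1}$ to $\mathcal Y$. The two resulting paths visit the same factors and read the same elements. At all other vertices they differ, since $g\notin F$.

Two distinct factors have at most one common neighbour in $\cE$, and none if both have $\iota=0$. So at each group element in the interior of the geodesic, one path is at $\ast$ and the other is in $\cE$, and one of the two adjacent factors has $\iota\neq0$. A geodesic of length $7$ has three such elements. It therefore passes through a factor with $\iota\neq0$ between two of them. There one path goes from $\ast$ to some $e$, and the other from some $e'$ to $\ast$. This gives $(\eta^\iota_e)^{-1}=\eta^\iota_{e'}$, which is false in the $\Z$-coordinate.

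\emph{Step 3: a perimeter bound.} Let $a_1,\dots,a_m\in\mathsf G$ have product in $F$, and put $\T_i:=a_1\cdots a_i\T$, with indices modulo $m$. By Step 2, the stabilizer of $\T$ is $F$. For a non-crossing partition $\pi$, the $L(F)$-valued moment $E_\pi(a_1,\dots,a_m)$ thus equals $a_1\cdots a_m$ if $i\mapsto\T_i$ is constant on the blocks of the Kreweras complement, and it is zero otherwise. By M\"obius inversion, $\kappa^{L(F)}(a_1,\dots,a_m)=k\,a_1\cdots a_m$ with $|k|\leq16^m$. The scalar $k$ depends only on the coincidences in the cyclic sequence $(\T_i)$.

Assume that consecutive trees meet. Define the \emph{perimeter} as the minimum of the cyclic sum $\sum_i\operatorname{dist}(o_i,o_{i+1})$ over all vertices $o_i\in\T_{i-1}\cap\T_i$. We show by induction that $k\neq0$ forces the perimeter to be at most $24(m-1)$. For $m\leq2$ it is zero.

Let $m\geq3$ and $k\neq0$. Then no $a_i$ lies in $F$, so consecutive intersections have diameter at most $6$. Root the Bass--Serre tree, and call the vertex of a subtree nearest to the root its \emph{top}. If two subtrees meet, the deeper of their tops lies in both. After a rotation we may assume that $\T_1$ has the deepest top $o$. Then $o\in\T_0\cap\T_1\cap\T_2$. The product formula for $\kappa^{L(F)}$ gives
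$$\kappa(a_1,\dots,a_m)=\kappa(a_1a_2,a_3,\dots,a_m)-\sum_{l=3}^{m-1}\kappa\big(a_1\kappa(a_2,\dots,a_l),a_{l+1},\dots,a_m\big).$$

If the first term is non-zero, the induction hypothesis applies to the sequence without $\T_1$. Replacing its chosen vertex in $\T_0\cap\T_2$ by $o$ adds at most $12$ to the perimeter.

Otherwise $\T_l=\T_1$ for some $l$, and the hypothesis applies to $(\T_1,\dots,\T_{l-1})$ and to $(\T_l,\dots,\T_m)$. Their chosen vertices $o_2$ and $o_1$ are within distance $6$ of $o$. Joining the two closed paths adds at most $2\operatorname{dist}(o_1,o_2)\leq24$. The total is at most $24(l-2)+24(m-l)+24=24(m-1)$.

\emph{Step 4.} Let $a_i=h_ig_i$ and suppose that $k(a_1,\dots,a_m)\neq0$. Then $a_1\cdots a_m=1$. The element $h_i$ fixes a vertex of $\T$, namely its factor, so $h_i\notin F$. The translate of this vertex by $b_i:=a_1\cdots a_{i-1}$ lies in $\T_{i-1}\cap\T_i$ and is adjacent to $b_i$ and to $b_ih_i$. Hence $|g_i|\leq\operatorname{dist}(b_ih_i,b_{i+1})\leq\operatorname{dist}(o_i,o_{i+1})+14$. Step 3 completes the proof.
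\end{proof}

\subsection{Proof of Proposition \ref{prop:hidden}}
Put $\gamma:=e^{-j^4}$, so that $\Lambda=\gamma^{-3}$. Let $H\subseteq\cE$ be the kernel of $(\alpha,\beta)\mapsto\sum_i(\alpha_i-\beta_i)\in\Z_K$. Let $e_1,\dots,e_K$ represent its cosets.

\emph{Step 1: the variables.} Let $\cV$ be generated by a standard free semicircular family consisting of $c^\iota_e,c'^\iota_e,c''^\iota_e,g_e$ and $G_{h,l}$, where $e\in\cE$, $\iota\in\{1,2\}$, $h\in H$ and $l\leq r^2$. Fix a zero $A>0$ of the characteristic function of the semicircle law. A product of two free centered unitaries is a Haar unitary. We may therefore embed $L(F)$ in $\cV$ by
$$u^\iota_e=\exp(\ii\gamma c^\iota_e)\exp(\ii Ac'^\iota_e)\exp(\ii Ac''^\iota_e).$$
In $\cV\ast_{L(F)}L(\mathsf G)$, define selfadjoint $x^\iota_e$ by $x^1_e+\ii x^2_e=\eta^0_eg_e$. Put $\hat c^\iota_e:=c^\iota_e+\gamma x^\iota_e$, and define $\hat u^\iota_e$ like $u^\iota_e$ with $\hat c^\iota_e$ in place of $c^\iota_e$. Set
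$$v^0_e:=1-\ii,\quad v^1_e:=\ii(\hat u^1_e)^\ast,\quad v^2_e:=-(\hat u^2_e)^\ast,\qquad w_e:=\gamma^{-2}\Re\sum_{\iota=0}^2\eta^\iota_ev^\iota_e .$$
Since $(\eta_e^0)^2=1$, we have $\eta^\iota_e=\eta^0_eu^\iota_e$ for $\iota=1,2$. Hence
$$\eta^0_e-\eta^\iota_e(\hat u^\iota_e)^\ast=\eta^0_e\big(1-e^{\ii\gamma c^\iota_e}e^{-\ii\gamma c^\iota_e-\ii\gamma^2x^\iota_e}\big)=\ii\gamma^2\eta^0_ex^\iota_e+O(\gamma^3).$$
It follows that
\begin{equation}\label{eq:w}
w_e=\Re\big(\eta^0_e(x^1_e+\ii x^2_e)\big)+O(\gamma)=g_e+O(\gamma).
\end{equation}
The remainder is a power series in $\eta^0_e,c^\iota_e,x^\iota_e$. It has norm at most $C\gamma M^4$ in any Banach algebra in which these elements have norm at most $M$, provided that $1\leq M\leq1/\gamma$.

\emph{Step 2: the relations.} We use the identity
$$\prod_{i=1}^j(1+\varepsilon_{i,\alpha_i})=\varepsilon(\alpha)+\sum_{i=1}^j\ \prod_{l<i}\varepsilon_{l,\alpha_l}\prod_{l>i}(1+\varepsilon_{l,\alpha_l}).$$
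Its left-hand side has rank $2^{-j}$, and its $i$-th summand does not depend on $\alpha_i$. (Related decompositions of tensor powers occur in the study of matrix rigidity \cite{AW17}.) Let $\theta^\iota_{i,e}$ be the $i$-th summand for $\eta_e^\iota$, multiplied by the generator of $\Z$ if $\iota\neq0$. Then $\eta^\iota_e+\sum_i\theta^\iota_{i,e}$ has rank $2^{-j}$, so
\begin{equation}\label{eq:rank}
w_e+\gamma^{-2}\Re\sum_{\iota,i}\theta^\iota_{i,e}v^\iota_e\quad\text{has rank at most }6\cdot2^{-j}.
\end{equation}

Form the crossed product by the translation action of $H$, with unitaries $\lambda_h$. Let $\cC$ be generated by everything except the $G_{h,l}$. Let $\cN$ be generated by the $\lambda_h$ and the $\hat c^\iota_e,c'^\iota_e,c''^\iota_e$. Since $H$ permutes the $G_{h,l}$ freely, the family $(G_{0,l})_l$ is free from $\cC$. We may thus take $G=\sum_lb_l\otimes G_{0,l}$.

Let $\mathbf 1_i\in I$ be the $i$-th unit vector. For $\iota=0,1,2$, the element $\theta^\iota_{i,e}$ does not change if $e$ is shifted by $(0,\mathbf 1_i)$, $(\mathbf 1_i,0)$, $(\mathbf 1_i,-\mathbf 1_i)$, respectively. Each of these vectors generates $\cE/H$, because $K$ is odd. Hence $\theta^\iota_{i,e_y}=\lambda_h\theta^\iota_{i,0}\lambda_h^\ast$ for some $h=h(\iota,i,y)\in H$. Put $w_y:=w_{e_y}$ and
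$$s:=\frac{K^2}{2\gamma^2}\bigoplus_{\iota,i}\begin{pmatrix}0&\theta^\iota_{i,0}\\(\theta^\iota_{i,0})^\ast&0\end{pmatrix}=:\sum_lb_l\otimes s_l .$$
Let the $y$-th column of $a$ consist of the pairs $K^{-1}(\lambda_h^\ast,\lambda_h^\ast v^\iota_{e_y})$ with $h=h(\iota,i,y)$. Then $\|a\|\leq2\sqrt{rK}/K\leq1$ and $\|s\|\leq\Lambda$. Assertion (i) is \eqref{eq:rank}.

\emph{Step 3: a Fock space model.} We claim that Lemma \ref{lem:perturb} applies to
$$V:=\big(\hat c^\iota_e,\ c'^\iota_e,\ c''^\iota_e,\ w_e,\ G_{h,l}+\Lambda^{-1}\lambda_hs_l\lambda_h^\ast\big).$$
Realize the generators of $\cV$ as semicircular letters. Let $\Sigma$ consist of the standard generators of all free factors and their inverses, and take further letters $\ell_\sigma,\ell_\sigma^\ast$ for $\sigma\in\Sigma$. Following Voiculescu's canonical model (see \cite{NS06,Spe98}), put
$$\tilde\sigma:=R\ell_\sigma+\sum_{m\geq1}R^{-m}\sum k(\sigma f_0,\sigma_1f_1,\dots,\sigma_mf_m)\,f_m^{-1}\ell^\ast_{\sigma_m}f_{m-1}^{-1}\cdots\ell^\ast_{\sigma_1}f_0^{-1},$$
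where the inner sum runs over $\sigma_i\in\Sigma$ and $f_i\in F$.

The norms $\|(u^\iota_e)^{\pm1}\|_\rho$ are bounded by an absolute constant, and $|\Sigma|,|\cE|\leq e^{Cj^2}$. By Lemma \ref{lem:group}, the inner sum therefore has $\|\cdot\|_\rho$-norm at most $e^{Cj^2m}$. With a suitable $R=e^{C'j^2}$, we get $\|\tilde\sigma\|_\rho\leq e^{C''j^2}$.

The only non-zero $\cV$-valued cumulants of the new letters are $\kappa^\cV(\ell_\sigma^\ast b,\ell_\sigma)=\tau(b)$. In a connecting pairing, the first argument must thus be a word in the $\ell^\ast$, and all other arguments must be single letters $\ell$. The product formula gives
$$\kappa^\cV(\tilde\sigma b_0,\tilde\sigma_1b_1,\dots,\tilde\sigma_m)=\sum_{f_0,\dots,f_m}k(\sigma f_0,\dots,\sigma_mf_m)\,f_m^{-1}\prod_{i<m}\tau(f_i^{-1}b_i).$$
By \eqref{eq:NSS}, this equals $\kappa^\cV(\sigma b_0,\sigma_1b_1,\dots,\sigma_m)$. First cumulants vanish on both sides. So $(\tilde\sigma)$ and $(\sigma)$ have the same joint moments with $\cV$.

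By \eqref{eq:w} and the definitions, each entry of $V$ is a semicircular letter plus a power series in those letters and in $\Sigma$. The elements $\eta^0_e$ and $\theta^\iota_{i,e}$ are products of at most $j$ factors of the form $\sigma$ or $1+\sigma$. After substituting $\tilde\sigma$ for $\sigma$, each of these power series thus has $\|\cdot\|_\rho$-norm at most $\gamma e^{Cj^3}$. There are at most $e^{Cj^2}$ of them. So Lemma \ref{lem:perturb} applies for large $j$.

\emph{Step 4.} Let $\xi$ be the member of the conjugate system of $V$ that belongs to $w_{e_y}$. Consider a word in $w_y$ and the generators of the algebra in (ii). Moving the $\lambda$'s to the right writes it as $f(V)\lambda_h$ with a monomial $f$. A cut at an occurrence of $w_y$ contributes to $(\tau\otimes\tau)\partial_{w_y}$ only if the $\lambda$'s on each side multiply to $1$. For $h\neq0$ there are no such cuts. For $h=0$ they are exactly the occurrences of $w_{e_y}$ in $f$. In both cases the result is $\tau(\xi f(V)\lambda_h)$, which proves (ii).\qed

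\section{A polynomial evaluation of infinite logarithmic energy}\label{sec:example}

This section proves Theorem \ref{thm:entropy}(ii). We prescribe an operator $Y$ with many narrow spectral clusters and solve $P(X)=Y$ for $X_4$. Proposition \ref{prop:hidden} will ensure that the clusters contribute little to $\Phi_X$.

\subsection{The construction}
Let $J$ be the sequence of integers that starts at a sufficiently large value and in which $j$ is followed by $j^+:=\lceil e^{j^6}\rceil$. We write $j^-$ for the predecessor of $j$. For $j\in J$, let $K$ be an odd integer nearest to $j^{-26}2^j$, and put
$$L:=2^{j-4},\qquad \delta_j:=e^{-j^5},\qquad \zeta_j:=e^{-j^6},\qquad \nu_j:=2^{-L/2}.$$

Take $\cN_j\subseteq\cC_j$ from Proposition \ref{prop:hidden}, and put $\cN:=\bigoplus_jM_{r+K}(\cN_j)$. Give the unit $e_j$ of the $j$-th summand the trace $cj^{-13}$, where $c\geq1$ is the normalizing constant. Let $f_j:=\sum_{j'\leq j}e_{j'}$. In the $j$-th summand, let $p_0$ project onto the first $r$ coordinates, and let $p_1,\dots,p_K$ project onto the remaining ones. Put
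$$a_j:=\begin{pmatrix}0&a\\a^\ast&0\end{pmatrix},\quad A_j:=\sum_{y=0}^K\Big(1+\frac yK\Big)p_y,\quad \Gamma_j(x):=\sum_{1\leq y\neq y'\leq K}\frac{\ii K}{y-y'}\,p_ya_jxa_jp_{y'}.$$
For $x=p_0xp_0$ we have
\begin{equation}\label{eq:diag}
a_jxa_j+\ii[A_j,\Gamma_j(x)]=\sum_{y=1}^Kp_ya_jxa_jp_y .
\end{equation}

For $1\leq k\leq L$, let $\cC_{j,k}\supseteq\cN$ be obtained by enlarging the $j$-th summand to a copy of $M_{r+K}(\cC_j)$. It contains $s_{j,k}:=s\oplus0$ and $w_{j,k}:=0\oplus\operatorname{diag}(w_1,\dots,w_K)$. Take the free product of all $\cC_{j,k}$ with amalgamation over $\cN$. Let $\M$ be its free product with a standard free semicircular family $(z_{i,j})_{1\leq i\leq6,\,j\in J}$. Define
\begin{gather*}
s_j:=\zeta_j\sum_k2^{-k}s_{j,k},\qquad B_j:=\zeta_j\sum_k2^{-k}w_{j,k}+\sum_{y=1}^Kp_ya_js_ja_jp_y,\qquad D:=\sum_j\delta_je_j,\\
Z_i:=\sum_j\zeta_jf_jz_{i,j}f_j\quad(i\neq4),\qquad Z_4:=\sum_j\nu_jf_jz_{4,j}f_j,
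\end{gather*}
and finally
\begin{align*}
X_1&:=\textstyle\sum_ja_j+Z_1,& X_2&:=\textstyle\sum_js_j+Z_2,& X_3&:=D+Z_3,\\
X_5&:=\textstyle\sum_jA_j+Z_5,& X_6&:=\textstyle\sum_j\Gamma_j(s_j)+Z_6,& Y&:=\textstyle\sum_j(\delta_j^4A_j+B_j)+Z_4,
\end{align*}
$$X_4:=X_3^{-1}\big(Y-X_1X_2X_1-\ii[X_5,X_6]\big)X_3^{-1}.$$

We check that $X_4$ is bounded. The operators $s_j,\Gamma_j(s_j),B_j$ and the $j$-th terms of the $Z_i$ are supported on $f_j$ and have norm at most $\zeta_j^{1/2}$. We have $\|D^{-1}f_j\|=\delta_j^{-1}$, and $\sum_j\zeta_j^{1/2}\delta_j^{-4}$ is as small as we wish. It follows that $X_3\geq D/2$ and $Y\geq D^4/2$, and that $X_3^{-1}=(1+D^{-1}Z_3)^{-1}D^{-1}$ with a convergent Neumann series. Moreover, $D^{-1}X_iD$ is bounded for $i\neq4$, and $D^{-1}WD^{-1}$ is bounded for $W\in\{Y,X_2,X_6\}$.

Hence $X_4\in\M$ and $P(X)=Y$. Also, $X_4$ is a power series in each $z_{i,j}$, as required for \eqref{eq:chain}. Write $(\partial_iP)(X)=\sum U\otimes V$ for the obvious decomposition. Up to scalars, $U$ and $V^\ast$ belong to $\{1,X_1,X_1X_2,X_3,X_3X_4,X_5,X_6\}$. Consequently,
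\begin{equation}\label{eq:inverse}
\|X_3^{-1}Uf_j\|+\|f_jVX_3^{-1}\|\leq C/\delta_j .
\end{equation}
From now on, $C$ denotes constants independent of $j$ and $t$.

\subsection{The logarithmic energy}
By Proposition \ref{prop:hidden}(i), the rank of $p_yB_jp_y$ is at most $6L2^{-j}\tau(p_y)\leq\tau(p_y)/2$. Delete from $Z_4$ the terms of index at least $j$. This changes $Y$ by at most $3\nu_j$ in norm. For $y=1,\dots,K$, the resulting operator has an atom of mass at least $\tau(p_y)/2$ at $\delta_j^4(1+y/K)$.

So $\mu_Y$ gives mass at least $j^{-13}/(4K)$ to each of $K$ disjoint closed intervals of length $6\nu_j$. Therefore
$$(\mu_Y\otimes\mu_Y)\{|x-x'|\leq6\nu_j\}\cdot\log\frac1{6\nu_j}\geq\frac{j^{-26}}{16K}\cdot2^{j-6}\geq2^{-11}.$$
If the logarithmic energy were finite, the left-hand side would tend to zero by dominated convergence. Hence $\chi^\ast(Y)=-\infty$.

\subsection{A first bound for the Fisher information}
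It remains to prove \eqref{eq:growth}. Fix a large $j\in J$ and $t\leq1$, and drop the index $j$. We write $x=O_\ast(\eta)$ if $\|x\|_2\leq e^{Cj^5}\eta$. We call $x$ \emph{$\eta$-visible} if $\|x\|\leq e^{Cj^5}$ and $x-E_tx=O_\ast(\eta)$.

Visibility passes to sums and products. It also passes to $\phi(x)$ for selfadjoint $x$ and functions $\phi$ whose supremum and Lipschitz constant are at most $e^{Cj^5}$, because $\|\phi(x)-\phi(E_tx)\|_2\leq\operatorname{Lip}(\phi)\|x-E_tx\|_2$. For $\eta$-visible $U$ and $V$,
\begin{equation}\label{eq:visible}
E_t(VS_iU)=V\hat S_iU+O_\ast(\eta).
\end{equation}

Put $\vartheta:=\tau(1-f)^{1/2}$. Then $\vartheta^2\leq C(j^+)^{-13}$ and $\zeta_{j^+}\leq\vartheta\leq\zeta$. Let $\bar X_3$ be $X_3$ without the terms of $Z_3$ of index greater than $j$, so that $\|X_3-\bar X_3\|\leq3\zeta_{j^+}$. The operator $\bar X_3$ commutes with $f$. It is at least $\delta/2$ on $f$ and at most $\delta/4$ on $1-f$. The $X_i$ are $\sqrt t$-visible, so $f$ and $b:=\bar X_3^{-1}f$ are $(\sqrt t+\zeta_{j^+})$-visible. By \eqref{eq:inverse},
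$$X_3^{-1}Uf-bUf=\big(1-f-b(X_3-\bar X_3)\big)X_3^{-1}Uf=O_\ast(\vartheta).$$

Set $\lambda:=b\hat S_4b$, so that $\|\lambda\|\leq8\delta^{-2}$. We apply \eqref{eq:chain} to $z=z_{i,j}$, which is its own conjugate variable over the remaining generators and $S$. For $i=4$, the only non-zero derivative is $\partial_zX_4=\nu X_3^{-1}f\otimes fX_3^{-1}$. For $i\neq4$, differentiating $P(X)=Y$ shows that the non-zero derivatives are
$$\partial_zX_i=\zeta f\otimes f,\qquad \partial_zX_4=-\zeta\sum X_3^{-1}Uf\otimes fVX_3^{-1}.$$
With \eqref{eq:visible} and $1-f=O_\ast(\vartheta)$, we obtain
\begin{equation}\label{eq:Lagrange}
\lambda=O_\ast\Big(\frac{\sqrt t}\nu+\vartheta\Big),\qquad \hat S_i=\sum V\lambda U+O_\ast\Big(\frac{\sqrt t}\zeta+\vartheta\Big).
\end{equation}
The second formula also holds for $i=4$, by the definition of $\lambda$.

Suppose that $\zeta_{j^+}^2\leq\sqrt t\leq\nu_j^2$. Then \eqref{eq:rot} and \eqref{eq:Lagrange} give
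\begin{equation}\label{eq:rangeA}
t\Phi_X(t)\leq e^{Cj^5}\big(t^{1/2}+(j^+)^{-13}\big)\leq t^{1/4}+(j^+)^{-12}\leq\frac C{\log^2(1/t)},
\end{equation}
because $\log(1/t)\leq4(j^+)^6$.

\subsection{The Fisher information at the scales of the clusters}
The remaining ranges are $\nu_j^2\leq\sqrt t\leq\zeta_j^2$. Here we write $x\approx x'$ if $x-x'=O_\ast(\zeta)$. From the definitions,
\begin{equation}\label{eq:block}
(X_1e,\dots,X_6e)\approx(a,0,\delta e,\delta^2A,A,0),\qquad Ye\approx\delta^4A,
\end{equation}
where the formula for $X_4e$ follows from the others and $P(X)=Y$. The argument that showed $f$ to be visible, applied to $j^-$, shows that $f^-:=f-e$ is $\zeta$-visible. Hence so are $e$, $a$, $A$, and the spectral projections $p_y$ of $A$.

\emph{Step 1: $\lambda$ is almost block diagonal.} Since $1/\nu_{j^-}\leq\exp(j)$, formula \eqref{eq:chain} for $z_{4,j^-}$ gives $f^-\lambda f^-\approx0$. Next, the sum $\sum_i[X_i,\sum V\lambda U]$ telescopes to $[Y,\lambda]$. Thus \eqref{eq:rot} and \eqref{eq:Lagrange} give $[Y,\lambda]\approx0$. Compressing by $f$, we get
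$$[f^-Yf^-+\delta^4A,\lambda]\approx0 .$$
As $Y\geq D^4/2$, the spectra of $f^-Yf^-+\delta^4A$ on $f^-,p_0,\dots,p_K$ are at mutual distance at least $\delta^4/K$. Therefore
\begin{equation}\label{eq:blockdiag}
\lambda\approx\sum_{y=0}^Kp_y\lambda p_y .
\end{equation}

\emph{Step 2: the blocks with $y\geq1$.} Choose $k\in\{1,\dots,L\}$ such that $\epsilon:=2^{-k}\zeta$ satisfies $e^{4j^4}\leq\sqrt t/\epsilon\leq2e^{4j^4}$. Write $s:=s_{j,k}$ and $w:=w_{j,k}$. Let $\cB$ be generated by all the $z$'s and all the $\cC_{j',k'}$ other than $\cC_{j,k}$. By \eqref{eq:diag},
$$X=X'+\epsilon\cJ(s)+\epsilon\,(0,0,0,X_3^{-1}wX_3^{-1},0,0)$$
with $X'\in\cB^6$. Here $\cJ(x):=\cJ(p_0xp_0)$, and for $x=p_0xp_0$ the non-zero components are $\cJ_2(x)=x$, $\cJ_6(x)=\Gamma(x)$ and
$$\cJ_4(x)=X_3^{-1}\big(axa+\ii[A,\Gamma(x)]-X_1xX_1-\ii[X_5,\Gamma(x)]\big)X_3^{-1}.$$

Insert $X_1e=a+Z_1e$ and $X_5e=A+Z_5e$. Every term that survives in $\cJ_4$ contains a factor $X_3^{-1}Z_ie$ or its adjoint, of norm at most $C\zeta/\delta$. So $\cJ$ is given by tensors in $\cB\otimes\cB$ of total projective norm at most $2K^3$. It preserves selfadjointness, and its $L^2$-adjoint $\cJ^\ast$ is given by the flipped tensors.

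Put $\theta:=\epsilon\Lambda(t\,\tau(p_1))^{-1/2}\leq2^je^{-j^4}$. Let $S',S''_1,\dots,S''_6$ be a standard free semicircular family, free from $\M$. We may realize $S$ as
$$S=\theta\cJ(S')+(1-\theta^2\cJ\cJ^\ast)^{1/2}(S''),$$
where the square root is given by its binomial series in the projective norm. Indeed, the right-hand side is an $\M$-valued semicircular family with covariance $x\mapsto\delta_{ii'}\tau(x)$.

By the standard description of the matrix entries of a free semicircular element \cite{NS06}, $G:=\tau(p_1)^{-1/2}p_0S'p_0$ is a semicircular matrix as in Proposition \ref{prop:hidden}(ii). We now have
$$X^t=X''+\epsilon\cJ(s+\Lambda G)+\epsilon\,(0,0,0,X_3^{-1}wX_3^{-1},0,0),\qquad X''\in\vN(\cB,S'')^6 .$$

Let $\xi_y$ be the conjugate variable from Proposition \ref{prop:hidden}(ii). Expanding in matrix units shows that $\tau(p_y)p_y\xi_y$ is conjugate to $p_yw$, with projection $p_y$, over the algebra generated by $\cN$, $s+\Lambda G$ and the other $p_{y'}w$. It remains conjugate after we adjoin $\vN(\cB,S'')$, since this algebra is free from $\vN(\cC_{j,k},S')$ over $\cN$. So \eqref{eq:chain} gives
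$$\|E_t(p_yX_3^{-1}S_4X_3^{-1}p_y)\|_2\leq5\sqrt t/\epsilon .$$
By \eqref{eq:visible}, we conclude that
\begin{equation}\label{eq:hiddenbound}
\|p_y\lambda p_y\|_2\leq11e^{4j^4}\qquad(y=1,\dots,K).
\end{equation}

\emph{Step 3: the six components.} Insert \eqref{eq:block} and \eqref{eq:blockdiag} into \eqref{eq:Lagrange}. Since $A$ commutes with block diagonal operators, we find
$$\hat S_1\approx\hat S_5\approx\hat S_6\approx0,\qquad \hat S_2\approx a\lambda a,\qquad \hat S_3\approx\delta(A\hat S_4+\hat S_4A),\qquad \hat S_4\approx\delta^2\lambda .$$
Thus $\|\hat S_3\|_2\leq C\delta$. By \eqref{eq:visible}, \eqref{eq:blockdiag} and \eqref{eq:hiddenbound},
$$\|\hat S_4\|_2\leq\|p_0S_4p_0\|_2+11K\delta^2e^{4j^4}+\delta\leq\tau(p_0)+2\delta .$$
For $\hat S_2$, let $q:=\min\{1,\delta^{-3}|a|\}$. This operator is $\zeta$-visible, has rank at most $2\tau(p_0)$, and satisfies $\|a-qa\|\leq\delta^3$. Since $\|\lambda\|\leq8\delta^{-2}$, we get
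$$\|\hat S_2\|_2\leq\|q\hat S_2q\|_2+C\delta\leq\|qS_2q\|_2+C'\delta\leq2\tau(p_0)+C'\delta .$$

Finally, $\tau(p_0)\leq cj^{-13}r/K\leq Cj^{14}2^{-j}$. Therefore $t\Phi_X(t)\leq Cj^{28}4^{-j}$ for $\nu_j^2\leq\sqrt t\leq\zeta_j^2$. In this range $4j^6\leq\log(1/t)\leq2^j$, and the function $x\mapsto x^{-2}(\log x)^{28}$ is eventually decreasing. Together with \eqref{eq:rangeA}, this proves \eqref{eq:growth} and completes the proof of Theorem \ref{thm:entropy}.\qed

\end{document}
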